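\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{CP}^3}
\newcommand{\gE}{\mathfrak g_E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Pullback $G_2$-Instantons over $S^7$]{Morse Index and Jacobi Spectrum of Pullback $G_2$-Instantons over $S^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compute the Yang--Mills Morse index and nullity of the Hopf pullback to $S^7$ of every instanton on $S^4$, with any compact structure group. For $\SU(2)$ and charge $k$, the index is $8k$, the nullity is $32k-12$, and no negative eigenvalue other than $-3$ occurs. The case of the standard instanton is due to Han and Wen. We also express the entire Jacobi spectrum in terms of the rough Laplacian on the adjoint bundle. For the larger class of $G_2$-instantons pulled back from Hermitian Yang--Mills connections on $\PP$, we prove a sharp lower bound for the index and classify the connections of index $8$. In this class the index can vary in a connected family, and it is not bounded by any multiple of the energy.
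\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact Lie group, and let $\nabla$ be a connection on a principal $G$-bundle over a closed Riemannian manifold $M$. We write $\gE$ for the adjoint bundle, with an invariant inner product, and $F$ for the curvature. The critical points of
\begin{align*}
\operatorname{YM}(\nabla)=\frac12\int_M|F|^2dV
\end{align*}
are the Yang--Mills connections, that is, the solutions of $\delta^\nabla F=0$. At such a connection, the Hessian of $\operatorname{YM}$ on the Coulomb slice $\ker\delta^\nabla\subset\Omega^1(\gE)$ is represented by the Jacobi operator
\begin{align*}
\mathscr S^\nabla=\Delta^\nabla+\mathfrak R^\nabla,\qquad \mathfrak R^\nabla(B)(X)=\sum_j[F(e_j,X),B(e_j)],
\end{align*}
where $\{e_j\}$ is an orthonormal frame \cite{BL}. We always regard $\mathscr S^\nabla$ as an operator on $\ker\delta^\nabla$. The Morse index $i(\nabla)$ counts its negative eigenvalues with multiplicity, and the nullity $n(\nabla)$ is the dimension of its kernel.

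By a theorem of Simons \cite{BL}, a nonflat Yang--Mills connection on the round sphere $S^n$, $n\ge5$, has positive index. Nayatani and Urakawa \cite{NU} improved this to $i(\nabla)\ge n+1$; see also Ni \cite{Ni}. Laquer \cite{La} had found that the Levi-Civita connection has index $n+1$. On $S^7$, many Yang--Mills connections come from the quaternionic Hopf fibration $\phi:S^7\to S^4$, since the pullback of an anti-self-dual connection is a $G_2$-instanton. Waldron \cite{AW} determined the infinitesimal instanton deformations of the irreducible pullbacks. Recently, Han and Wen \cite{HW} proved that the pullback of the standard BPST instanton has index $8$ and nullity $20$. Their proof uses the transitive $\operatorname{Sp}(2)$-symmetry of this connection, which a general instanton does not have.

\textbf{Question:} \emph{What is the Morse index of the pullback of an arbitrary instanton, and which $G_2$-instantons have the least possible index $8$?}

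We answer the first part completely. We answer the second part for connections pulled back from $\PP$.

For $\nu\ge0$, let $m(\nu)$ be the multiplicity of $\nu(\nu+6)$ as an eigenvalue of $\nabla^*\nabla$ on $\Omega^0(S^7,\gE)$, and put $m(\nu)=0$ for $\nu<0$. Thus $m(0)$ is the dimension of the space of parallel sections. For an anti-self-dual connection $\nabla'$ on $S^4$, set
\begin{align*}
c=|c_2(\gE\otimes\mathbb C)[S^4]|,\qquad \mathcal K=\{b\in\Omega^1(S^4,\gE)\mid \delta^{\nabla'}b=0,\ (d^{\nabla'}b)^+=0\}.
\end{align*}
Let $I,J,K$ be the three complex structures of $\mathbb H^2$; they preserve the horizontal spaces of $\phi$.

\begin{theorem}\label{thm1}
Let $\nabla'$ be any anti-self-dual connection on a principal $G$-bundle over $S^4$, and let $\nabla=\phi^*\nabla'$. Then $\mathscr S^\nabla$ has no negative eigenvalue other than $-3$, and
\begin{align*}
i(\nabla)=2c,\qquad n(\nabla)=4\big(2c-\dim G+m(0)\big).
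\end{align*}
Moreover,
\begin{align*}
\ker\mathscr S^\nabla=\{\phi^*b_0+\phi^*b_1\circ I+\phi^*b_2\circ J+\phi^*b_3\circ K\mid b_0,\dots,b_3\in\mathcal K\}.
\end{align*}
In particular, if $G=\SU(2)$ and $\nabla'$ has charge $k\ge1$, then $i(\nabla)=8k$ and $n(\nabla)=32k-12$.
\end{theorem}

\begin{remark}
A pullback $\phi^*\nabla'$ is Yang--Mills only if $\nabla'$ is anti-self-dual (Lemma \ref{lem:YM}). Hence Theorem \ref{thm1} covers every Yang--Mills connection on $S^7$ that comes from $S^4$. For $G=\SU(N)$ and charge $k$, the index is $4Nk$. In the irreducible case, the kernel consists of four copies of $\mathcal K$, whereas the instanton deformations in \cite{AW} form three copies.
\end{remark}

Our second result gives the rest of the spectrum.

\begin{theorem}\label{thm2}
Let $\nabla$ be as in Theorem \ref{thm1}. For every real $\mu\ge-2$, the multiplicity of $\mu(\mu+4)$ as an eigenvalue of $\mathscr S^\nabla$ is
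\begin{align*}
3m(\mu)+3m(\mu-2)+\delta_{\mu,0}\,m(0)+
\begin{cases}
2(\mu+2)\Big(c(\mu+2)-\binom{\mu+3}{3}\dim G\Big),&\mu\in\mathbb Z,\\
0,&\mu\notin\mathbb Z.
\end{cases}
\end{align*}
\end{theorem}

\begin{remark}
For the standard instanton, the numbers $m(\nu)$ are listed in Proposition \ref{prop:standard}, so the whole spectrum is explicit. It begins with $-3$, $0$ and $14-2\sqrt{17}$, of multiplicities $8$, $20$ and $30$.
\end{remark}

It is natural to ask whether Theorem \ref{thm1} extends to other $G_2$-instantons. The map $\phi$ factors as $\tau\circ\pi$, where $\pi:S^7\to\PP$ is the complex Hopf fibration and $\tau:\PP\to S^4$ is the twistor fibration. We call a connection $\nabla''$ on $\PP$ Hermitian Yang--Mills if its curvature is primitive and of type $(1,1)$. Then $\pi^*\nabla''$ is a $G_2$-instanton, and $\nabla''=\tau^*\nabla'$ gives the connections above. Let $\cE=\gE\otimes\mathbb C$ be the holomorphic adjoint bundle of $\nabla''$, and let $c=c_2(\cE)\in\mathbb Z$; for $\tau^*\nabla'$ this agrees with the previous definition. For $k=1,2,3$, let $N_k$ be the number of eigenvalues less than $k(4-k)/2$ of the Dolbeault Laplacian on $\ker\db^*\subset\Omega^{0,1}(\PP,\cE(-k))$, counted with complex multiplicity.

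\begin{theorem}\label{thm3}
Let $\nabla''$ be a Hermitian Yang--Mills connection on a principal $G$-bundle over $\PP$, and let $\nabla=\pi^*\nabla''$. Then $\mathscr S^\nabla\ge-4$ and
\begin{align}\label{eq:index}
i(\nabla)=2c+2N_2+4N_3\ge2c.
\end{align}
Moreover, $i(\nabla)=8$ if and only if the adjoint bundle of $\nabla''$ is the sum of two parallel bundles of ideals, of which one is flat (possibly zero) and the other is, up to the action of $\operatorname{U}(4)$,
\begin{enumerate}
\item[(a)] the pullback by $\tau$ of the adjoint bundle of an $\SU(2)$-instanton of charge one, or
\item[(b)] the bundle $\mathfrak{su}(T\PP)$ with the Fubini--Study connection.
\end{enumerate}
\end{theorem}

The last result shows that the correction terms in \eqref{eq:index} do occur. Thus neither the index formula nor the description of the negative spectrum in Theorem \ref{thm1} holds for all $G_2$-instantons.

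\begin{theorem}\label{thm4}
Consider $G_2$-instantons on $S^7$ with structure group $\SU(2)$.
\begin{enumerate}
\item[(i)] The Hopf pullbacks of charge $2$, which have index $16$, can be joined by a path of $G_2$-instantons to one that has the eigenvalue $-4$ and index at least $18$.
\item[(ii)] For each $k\ge2$, there is a $G_2$-instanton that has the same energy as the Hopf pullbacks of charge $k^2$ and has index at least $8k^2+8\binom{k+1}{3}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not classify the Yang--Mills connections of index $8$ that are not pulled back from a Hermitian Yang--Mills connection on $\PP$. Laquer's result shows that such connections exist.
\end{remark}

The proofs take place on the cone $\mathbb C^4\setminus\{0\}$, where the Jacobi operator becomes a Dolbeault Laplacian. The closest earlier work in method is that of Wang \cite{YW}. For bundles on $\mathbb{CP}^2$, he described the spectrum of a first-order deformation operator on $S^5$ by sheaf cohomology and the rough Laplacian. Related decompositions appear for untwisted forms on Sasaki--Einstein $7$-manifolds in \cite{ES}, and for harmonic maps from odd spheres in \cite{CWZ,Su}. Harmonic maps $S^{2n+1}\to\mathbb{CP}^n$ of least index are studied in \cite{CWZ,LL}, which contain analogues of the rigidity part of Theorem \ref{thm3}.

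On $\PP$, there is a further infinite family of eigenforms, namely the coexact $(0,1)$-forms. The main point of this paper is to control it by two reflections of the Fourier weight $l$ along the fibers of $\pi$. Serre duality gives $l\mapsto-4-l$, and the quaternionic structure gives $l\mapsto-2-l$. Together they determine all multiplicities.

\section{Preliminaries}
\subsection{The Hopf fibrations and pullback connections}
Let $I,J,K$ act on $\mathbb H^2$ as right multiplication by $i,j,k$. Writing points as $(z_0+jz_1,z_2+jz_3)$ identifies $(\mathbb H^2,I)$ with $\mathbb C^4$. Put $C=\mathbb C^4\setminus\{0\}$ and $r=|z|$. We give $\PP$ and $S^4$ the metrics for which $\pi$ and $\phi$ are Riemannian submersions. Bundles, connections and forms on $S^7$, $\PP$ and $S^4$ are pulled back to $C$ without change of notation. For a form $B$ on $S^7$, the codifferentials on $C$ and $S^7$ are related by
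\begin{align}\label{eq:cone}
\delta^\nabla_CB=r^{-2}\delta^\nabla B.
\end{align}

The horizontal space of $\phi$ at $x$ is the quaternionic line $(x\mathbb H)^\perp$. We orient $S^4$ so that the K\"ahler forms of $I,J,K$ are self-dual on this space, as in \cite{AW}. A $2$-form on $S^4$ is then anti-self-dual if and only if its pullback is orthogonal to the three K\"ahler forms, or equivalently is invariant under $I,J,K$.

We use the indices $j$ and $\bar j$ for $\partial/\partial z_j$ and $\partial/\partial\bar z_j$. The projection $C\to\PP$ is holomorphic and conformal on horizontal spaces. Hence a connection on $\PP$ is Hermitian Yang--Mills if and only if its pullback to $C$ satisfies
\begin{align}\label{eq:HYM}
F_{jk}=F_{\bar j\bar k}=0,\qquad\sum_jF_{j\bar j}=0.
\end{align}
Since $\mathfrak{su}(4)\subset\mathfrak{spin}(7)$, such a connection is a $\operatorname{Spin}(7)$-instanton on $C$, and its restriction to $S^7$ is a $G_2$-instanton for the standard structure.

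\begin{lemma}\label{lem:YM}
(i) If $\nabla''$ is Hermitian Yang--Mills, then its pullbacks to $C$ and $S^7$ are Yang--Mills.

(ii) The connection $\phi^*\nabla'$ is Yang--Mills if and only if $\nabla'$ is anti-self-dual. In this case $\tau^*\nabla'$ is Hermitian Yang--Mills.
\end{lemma}
\begin{proof}
(i) The Bianchi identity and \eqref{eq:HYM} give $\sum_j\nabla_{\bar j}F_{j\bar k}=\nabla_{\bar k}\sum_jF_{j\bar j}=0$. This is the Yang--Mills equation on $C$, and \eqref{eq:cone} gives the equation on $S^7$.

(ii) Let $\eta$ be the $1$-form on $S^7$ dual to one of the fields $Ix,Jx,Kx$. Since $F$ is horizontal,
\begin{align*}
\int_{S^7}\langle\delta^\nabla F,f\eta\rangle=\int_{S^7}\langle F,f\,d\eta\rangle
\end{align*}
for all $f\in\Omega^0(\gE)$. The form $d\eta$ is twice the corresponding K\"ahler form, so the Yang--Mills equation forces $\nabla'$ to be anti-self-dual. Conversely, an anti-self-dual curvature satisfies \eqref{eq:HYM}, and (i) applies.
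\end{proof}

\subsection{Twisted forms on $\PP$}
From now on, $\nabla$ is the pullback of a Hermitian Yang--Mills connection on $\PP$. Put $h^q(l)=\dim H^q(\PP,\cE(l))$. The invariant inner product identifies $\cE$ with its dual, so $c_1(\cE)=c_3(\cE)=0$. Serre duality and the Riemann--Roch theorem give
\begin{align}\label{eq:RR}
h^q(l)=h^{3-q}(-4-l),\qquad \chi(\cE(l))=\binom{l+3}{3}\operatorname{rank}\cE-c(l+2).
\end{align}

Let $\bar Z=\sum_j\bar z_j\,\partial/\partial\bar z_j$. An element of $\Omega^{0,q}(\PP,\cE(l))$ is the same as an $\cE$-valued $(0,q)$-form $\beta$ on $C$ such that $i_{\bar Z}\beta=0$ and $t^*\beta=t^l\beta$ for all $t\in\mathbb C^*$. This identification commutes with $\db$, and $|\beta|_C=r^{l-q}|\beta|_{\PP}$. We write $\db^*$ and $\Delta_{\db}$ for the operators on $\PP$, and $\db_C^*=-2\sum_ji_{\bar j}\nabla_j$ for the adjoint of $\db$ on $C$.

\begin{lemma}\label{lem:adjoint}
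For $\beta\in\Omega^{0,q}(\PP,\cE(l))$, we have $\db_C^*\beta=r^{-2}\db^*\beta$.
\end{lemma}
\begin{proof}
Since $\bar Z$ has antiholomorphic coefficients, $i_{\bar Z}$ anticommutes with $\db_C^*$. By homogeneity, $r^2\db_C^*\beta$ therefore belongs to $\Omega^{0,q-1}(\PP,\cE(l))$. Take $\gamma$ in this space and a compactly supported function $\psi(r)$. The form $\db\psi\wedge\gamma$ is pointwise orthogonal to $\beta$, because $i_{\bar Z}\beta=0$. Thus
\begin{align*}
\int_C\psi\langle\db_C^*\beta,\gamma\rangle=\int_C\psi\langle\beta,\db\gamma\rangle.
\end{align*}
Dividing by $2\pi\int\psi\,r^{2l-2q+7}dr$, we obtain $(r^2\db_C^*\beta,\gamma)=(\beta,\db\gamma)$ in $L^2(\PP)$.
\end{proof}

For $\varepsilon\in\mathbb R$, define
\begin{align*}
\mathcal W_l(\varepsilon)=\{\beta\in\Omega^{0,1}(\PP,\cE(l))\mid\db^*\beta=0,\ \Delta_{\db}\beta=\varepsilon\beta\}.
\end{align*}
By Hodge theory, $\dim\mathcal W_l(0)=h^1(l)$.

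\begin{lemma}\label{lem:Serre}
If $\varepsilon>0$, then $\dim\mathcal W_l(\varepsilon)=\dim\mathcal W_{-4-l}(\varepsilon)$.
\end{lemma}
\begin{proof}
The operator $\db$ maps $\mathcal W_l(\varepsilon)$ isomorphically onto the exact $\varepsilon$-eigenforms in $\Omega^{0,2}(\cE(l))$. The conjugate-linear Hodge star maps these onto the coexact $\varepsilon$-eigenforms in $\Omega^{3,1}(\cE^*(-l))$. The holomorphic isomorphisms $\cE^*\cong\cE$ and $K_{\PP}\cong\cO(-4)$ are isometries up to a constant factor. They identify the last space of eigenforms with $\mathcal W_{-4-l}(\varepsilon)$.
\end{proof}

\section{The Jacobi operator on the cone}
\subsection{An extension of the Jacobi operator}
In this subsection, we extend $\mathscr S^\nabla$ to an operator that commutes with complex structures. On $\Omega^1(C,\gE)$, set
\begin{align*}
\mathscr L=\Delta^\nabla+\mathfrak R^\nabla=\nabla^*\nabla+2\mathfrak R^\nabla.
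\end{align*}
The second expression is the Bochner--Weitzenb\"ock formula \cite{BL} for the flat metric.

\begin{lemma}\label{lem:L}
(i) $\mathscr Ld^\nabla f=d^\nabla\nabla^*\nabla f$ for $f\in\Omega^0(C,\gE)$.

(ii) If $Q\in\{I,J,K\}$ preserves $F$, then $\mathscr L(a\circ Q)=(\mathscr La)\circ Q$. This always applies to $Q=I$.

(iii) We have $\nabla^*\nabla=2\db_C^*\db$ on sections, and $\mathscr L=2(\db\db_C^*+\db_C^*\db)$ on $(0,1)$-forms.
\end{lemma}
\begin{proof}
Part (i) follows from $\delta^\nabla d^\nabla d^\nabla f=\delta^\nabla[F,f]=[\delta^\nabla F,f]-\mathfrak R^\nabla(d^\nabla f)$ and Lemma \ref{lem:YM}. For (ii), note that $Q$ is parallel and
\begin{align*}
\mathfrak R^\nabla(a\circ Q)(X)=\sum_j[F(Qe_j,QX),a(Qe_j)]=\mathfrak R^\nabla(a)(QX).
\end{align*}
For (iii), equation \eqref{eq:HYM} gives $\nabla^*\nabla=-4\sum_j\nabla_j\nabla_{\bar j}$, which proves the first claim. For a $(0,1)$-form $\alpha$, it also gives
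\begin{align}\label{eq:R}
\mathfrak R^\nabla(\alpha)_{\bar k}=2\sum_j[F_{j\bar k},\alpha_{\bar j}].
\end{align}
The second claim follows from
\begin{align*}
(\db\db_C^*\alpha+\db_C^*\db\alpha)_{\bar k}
&=-2\sum_j\big(\nabla_{\bar k}\nabla_j\alpha_{\bar j}+\nabla_j\nabla_{\bar j}\alpha_{\bar k}-\nabla_j\nabla_{\bar k}\alpha_{\bar j}\big)\\
&=-2\sum_j\nabla_j\nabla_{\bar j}\alpha_{\bar k}+2\sum_j[F_{j\bar k},\alpha_{\bar j}].\qedhere
\end{align*}
\end{proof}

Let $\mathcal A$ be the space of dilation-invariant $\gE$-valued $1$-forms on $C$, with the $L^2$ inner product over $S^7$. Its elements are the forms $f\,dr/r+B$ with $f\in\Omega^0(S^7,\gE)$ and $B\in\Omega^1(S^7,\gE)$. Define $\mathscr T=r^2\mathscr L:\mathcal A\to\mathcal A$. For a section $f$ over $S^7$, we have
\begin{align}\label{eq:polar}
\nabla^*\nabla(r^\kappa f)=r^{\kappa-2}\big(\nabla^*\nabla_{S^7}-\kappa(\kappa+6)\big)f.
\end{align}
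The eight Cartesian components of $a\in\mathcal A$ are homogeneous of degree $-1$. Applying \eqref{eq:polar} to each of them, we obtain
\begin{align}
\mathscr T&=\nabla^*\nabla_{S^7}+2\mathfrak R^\nabla+5\quad\text{along }S^7,\label{eq:T}\\
\mathscr L(r^\kappa a)&=r^{\kappa-2}\big(\mathscr T-\kappa(\kappa+4)\big)a.\label{eq:LT}
\end{align}
In \eqref{eq:T}, the rough Laplacian acts on Cartesian components. In particular, $\mathscr T$ is self-adjoint and elliptic on $S^7$.

Let $\cH_\nu\subset\Omega^0(S^7,\gE)$ be the eigenspace of $\nabla^*\nabla$ for $\nu(\nu+6)$ if $\nu\ge0$, and let $\cH_\nu=0$ if $\nu<0$. For $f\in\cH_\nu$ and $\kappa\in\{\nu,-6-\nu\}$, the section $r^\kappa f$ is harmonic on $C$ by \eqref{eq:polar}. By Lemma \ref{lem:L}(i) and \eqref{eq:LT}, the form
\begin{align}\label{eq:a}
a_\kappa(f)=r^{-\kappa}d^\nabla(r^\kappa f)=\kappa f\,\frac{dr}r+d^\nabla f
\quad\text{satisfies}\quad\mathscr Ta_\kappa(f)=\kappa(\kappa+4)a_\kappa(f).
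\end{align}
The two eigenvalues are $\nu(\nu+4)$ and $(\nu+2)(\nu+6)$.

\begin{proposition}\label{prop:real}
For $\lambda\le0$, the $\lambda$-eigenspaces of $\mathscr T$ and $\mathscr S^\nabla$ coincide. For $\lambda=\mu(\mu+4)$ with $\mu\ge-2$,
\begin{align*}
\dim\ker(\mathscr T-\lambda)=\dim\ker(\mathscr S^\nabla-\lambda)+m(\mu)+m(\mu-2)-\delta_{\mu,0}\,m(0).
\end{align*}
\end{proposition}
\begin{proof}
By \eqref{eq:cone}, $\mathscr T$ restricts to $\mathscr S^\nabla$ on $\ker\delta^\nabla\subset\Omega^1(S^7,\gE)$. The orthogonal complement of this subspace in $\mathcal A$ consists of the forms $f\,dr/r+d^\nabla f'$. For $f\in\cH_\nu$, the forms $a_\nu(f)$ and $a_{-6-\nu}(f)$ have the same span as $f\,dr/r$ and $d^\nabla f$. Hence \eqref{eq:a} gives a complete system of eigenvectors in the complement. Forms coming from different spaces $\cH_\nu$ are orthogonal. The map $a_\kappa$ is injective on $\cH_\nu$, except when $\kappa=\nu=0$, in which case it is zero. So the eigenvalues on the complement are positive, and $\mu(\mu+4)$ arises exactly from $\nu=\mu>0$ and from $\nu=\mu-2\ge0$.
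\end{proof}

\subsection{The Fourier decomposition}
We say that a complexified section or form $\alpha$ on $C$ has weight $l$ if $t^*\alpha=t^l\alpha$ for all $|t|=1$. Let $\cH_{\nu,l}$ be the part of $\cH_\nu\otimes\mathbb C$ of weight $l$. Complex conjugation exchanges $\cH_{\nu,l}$ and $\cH_{\nu,-l}$. If $f$ is a section over $S^7$ of weight $l$, then $r^lf$ is a section of $\cE(l)$, and every section of $\cE(l)$ arises in this way.

\begin{lemma}\label{lem:scalar}
For $f\in\cH_{\nu,l}$, we have
\begin{align*}
2\db^*\db(r^lf)=\big(\nu(\nu+6)-l(l+6)\big)r^lf.
\end{align*}
Consequently, $\cH_{\nu,l}=0$ unless $\nu\ge|l|$, and $H^0(\cE(l))=r^l\cH_{l,l}$. In particular, $h^0(l)=0$ for $l<0$.
\end{lemma}
\begin{proof}
The identity follows from Lemma \ref{lem:L}(iii), Lemma \ref{lem:adjoint} and \eqref{eq:polar}. Since $\db^*\db\ge0$, applying it to $f\ne0$ and $\bar f$ gives $\nu(\nu+6)\ge|l|(|l|+6)$, so $\nu\ge|l|$. The coefficient $(\nu-l)(\nu+l+6)$ then vanishes exactly when $\nu=l$.
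\end{proof}

Let $\mathcal A_l\subset\mathcal A\otimes\mathbb C$ be the space of $(0,1)$-forms of weight $l$. The operator $\mathscr T$ commutes with $I$ and with the circle action, so it preserves $\mathcal A_l$. Let $u^\lambda(l)$ be the complex dimension of its $\lambda$-eigenspace in $\mathcal A_l$. Taking $(0,1)$-parts is a real isomorphism from $\mathcal A$ onto the space of dilation-invariant $(0,1)$-forms. Therefore
\begin{align}\label{eq:double}
\dim_{\mathbb R}\ker(\mathscr T-\lambda)=2\sum_{l\in\mathbb Z}u^\lambda(l).
\end{align}

\begin{proposition}\label{prop:complex}
We have $\mathscr T\ge-4$. For $\lambda=\mu(\mu+4)$ with $\mu\ge-2$, put $\varepsilon_l=\frac12(\lambda-l(l+4))$. Then $u^\lambda=u_1+u_2+u_3$, where
\begin{align*}
u_1(l)&=\dim\cH_{\mu,l}+\dim\cH_{\mu-2,l},\\
u_2(l)&=h^1(l)-h^0(l)\ \text{ if }\varepsilon_l=0,\qquad u_2(l)=0\ \text{ otherwise},\\
u_3(l)&=\dim\mathcal W_l(\varepsilon_l)\ \text{ if }\varepsilon_l>0,\qquad u_3(l)=0\ \text{ otherwise}.
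\end{align*}
If $\lambda<0$, the $\lambda$-eigenspace in $\mathcal A_l$ is $r^{-l}\mathcal W_l(\varepsilon_l)$, and it vanishes unless $l\in\{-1,-2,-3\}$.
\end{proposition}
\begin{proof}
Let $\theta=\db\log r^2$, so that $\theta(\bar Z)=1$. Every element of $\mathcal A_l$ is uniquely of the form $f\theta+r^{-l}\beta$, with $f$ of weight $l$ and $\beta\in\Omega^{0,1}(\PP,\cE(l))$. The Hodge decomposition on $\PP$ gives an orthogonal splitting
\begin{align*}
\mathcal A_l=\{f\theta+r^{-l}\db(r^lf')\mid f,f'\text{ of weight }l\}\ \oplus\ r^{-l}\ker\db^*.
\end{align*}

We first consider the first summand. For $f\in\cH_{\nu,l}$ and $\kappa\in\{\nu,-6-\nu\}$, the $(0,1)$-part of \eqref{eq:a} is
\begin{align*}
a_\kappa(f)^{0,1}=\frac{\kappa-l}2f\theta+r^{-l}\db(r^lf).
\end{align*}
These two forms have the same span as $f\theta$ and $r^{-l}\db(r^lf)$. We thus obtain a complete system of eigenvectors in the first summand, all with nonnegative eigenvalues. By Lemma \ref{lem:scalar}, forms coming from different $\nu$ are orthogonal. The map $f\mapsto a_\kappa(f)^{0,1}$ is injective on $\cH_{\nu,l}$ unless $\kappa=l$. In that case $\nu=l$, the map is zero, and $\dim\cH_{l,l}=h^0(l)$. Hence the first summand contributes $u_1(l)$ to $u^\lambda(l)$, less $h^0(l)$ when $l=\mu$. The other root of $\varepsilon_l=0$ is $l=-4-\mu<0$, where $h^0(l)=0$.

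For the second summand, let $\db^*\beta=0$. Lemmas \ref{lem:adjoint} and \ref{lem:L}(iii) give $\mathscr L\beta=2r^{-2}\Delta_{\db}\beta$. By \eqref{eq:LT},
\begin{align*}
\mathscr T(r^{-l}\beta)=r^{-l}\big(2\Delta_{\db}+l(l+4)\big)\beta.
\end{align*}
So $\mathscr T\ge l(l+4)\ge-4$ on this summand, and its $\lambda$-eigenspace there is $r^{-l}\mathcal W_l(\varepsilon_l)$. Adding the two contributions proves the proposition.
\end{proof}

\begin{proposition}\label{prop:index}
We have $\mathscr S^\nabla\ge-4$, $i(\nabla)=2(N_1+N_2+N_3)$ and $N_1=c+N_3$. In particular, \eqref{eq:index} holds.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:complex}, $N_k$ is the number of negative eigenvalues of $\mathscr T$ on $\mathcal A_{-k}$, and there are none in other weights. The first two claims follow from Proposition \ref{prop:real} and \eqref{eq:double}. By Lemma \ref{lem:Serre}, the positive eigenvalues of $\Delta_{\db}$ contribute equally to $N_1$ and $N_3$. Since $h^0(-1)=0$ and $h^3(-1)=h^0(-3)=0$, equation \eqref{eq:RR} gives
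\begin{align*}
N_1-N_3=h^1(-1)-h^1(-3)=h^1(-1)-h^2(-1)=-\chi(\cE(-1))=c.
\end{align*}
\end{proof}

\section{The spectrum of a Hopf pullback}
Throughout this section, $\nabla=\phi^*\nabla'$ with $\nabla'$ anti-self-dual.

\subsection{The quaternionic symmetry}
The curvature is now also invariant under $J$. This gives the second reflection.

\begin{lemma}\label{lem:J}
For all $\lambda$ and $l$, we have $u^\lambda(l)=u^\lambda(-2-l)$.
\end{lemma}
\begin{proof}
Since $d\bar z_j$ has weight $-1$, a $(0,1)$-form has weight $l$ if and only if its Cartesian components have weight $l+1$. Let $\alpha\in\mathcal A_l$. Because $IJ=-JI$, the form $\bar\alpha\circ J$ is again of type $(0,1)$. Its components are constant linear combinations of the conjugates of the components of $\alpha$, so they have weight $-l-1$. Hence $\alpha\mapsto\bar\alpha\circ J$ is a conjugate-linear bijection from $\mathcal A_l$ to $\mathcal A_{-2-l}$. It commutes with $\mathscr T$ by Lemma \ref{lem:L}(ii).
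\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\lambda=\mu(\mu+4)$, and write $u^\lambda=u_1+u_2+u_3$ as in Proposition \ref{prop:complex}. All four functions have finite support. The function $u^\lambda$ is symmetric about $l=-1$ by Lemma \ref{lem:J}. The function $u_1$ is symmetric about $0$ by complex conjugation, and $u_3$ is symmetric about $-2$ by Lemma \ref{lem:Serre}. Therefore
\begin{align*}
\sum_l(l+2)u^\lambda(l)=\sum_lu^\lambda(l),\qquad
\sum_l(l+2)u_1(l)=2m(\mu)+2m(\mu-2),\qquad
\sum_l(l+2)u_3(l)=0.
\end{align*}
If $\mu\notin\mathbb Z$, then $u_2=0$. If $\mu\in\mathbb Z$, then $u_2$ is supported on $\{\mu,-4-\mu\}$ and $h^3(\mu)=h^0(-4-\mu)=0$. Using \eqref{eq:RR}, we get
\begin{align*}
\sum_l(l+2)u_2(l)=(\mu+2)\big(h^1(\mu)-h^0(\mu)-h^2(\mu)\big)=-(\mu+2)\chi(\cE(\mu)).
\end{align*}
We now multiply $u^\lambda=u_1+u_2+u_3$ by $l+2$ and sum over $l$. By \eqref{eq:double},
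\begin{align*}
\dim\ker(\mathscr T-\lambda)=4m(\mu)+4m(\mu-2)-2(\mu+2)\chi(\cE(\mu)),
\end{align*}
where the last term is omitted if $\mu\notin\mathbb Z$. Proposition \ref{prop:real} and \eqref{eq:RR} complete the proof.
\end{proof}

\subsection{The index and the kernel}
\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\mathscr S^\nabla\ge-4$, every negative eigenvalue has the form $\mu(\mu+4)$ with $-2\le\mu<0$. In this range, the multiplicity in Theorem \ref{thm2} is $2c$ for $\mu=-1$ and zero otherwise. For $\mu=0$, it is $4(2c-\dim G+m(0))$. This gives the negative spectrum, the index and the nullity.

It remains to describe the kernel. Parallel sections over $S^7$ and $S^4$ correspond to each other, because the fibers of $\phi$ are connected. The index and vanishing theorems of Atiyah, Hitchin and Singer \cite[Section 6]{AHS} then give
\begin{align*}
\dim\mathcal K=2c-\dim G+m(0).
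\end{align*}
Let $b\in\mathcal K$ and $a=\phi^*b\in\mathcal A$. Since $\phi$ is a Riemannian submersion with totally geodesic fibers, $a$ is coclosed on $S^7$, and hence on $C$. The form $d^\nabla a$ is the pullback of an anti-self-dual form, so it is primitive and of type $(1,1)$. Thus $\db a^{0,1}=0$, and both sums $\sum_j(\nabla_ja_{\bar j}\pm\nabla_{\bar j}a_j)$ vanish. It follows that $\db_C^*a^{0,1}=0$, so $\mathscr Ta=0$ by Lemma \ref{lem:L}(iii).

By Lemma \ref{lem:L}(ii) and Proposition \ref{prop:real}, the four spaces
\begin{align*}
\phi^*\mathcal K,\qquad\phi^*\mathcal K\circ I,\qquad\phi^*\mathcal K\circ J,\qquad\phi^*\mathcal K\circ K
\end{align*}
lie in $\ker\mathscr S^\nabla$. Pullback by the maps $x\mapsto xi$ and $x\mapsto xj$ acts on them by the signs $(+,+)$, $(+,-)$, $(-,+)$ and $(-,-)$, respectively. Their sum is therefore direct. Its dimension is $4\dim\mathcal K=n(\nabla)$, so it is the whole kernel.

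For $G=\SU(2)$ and charge $k\ge1$, we have $c=4k$ and $m(0)=0$.
\end{proof}

\begin{remark}\label{rem:negative}
By Proposition \ref{prop:complex} and Lemma \ref{lem:J}, all negative modes have weight $-1$. Thus the $-3$-eigenspace consists of the real parts of the harmonic forms representing $H^1(\PP,\cE(-1))$, and $h^1(-1)=c$. We also recover the classical vanishing theorem $h^1(-2)=0$ of the ADHM construction \cite{At}.
\end{remark}

\subsection{The standard instanton}
Let $V_{a,b}$ be the irreducible representation of $\operatorname{Sp}(2)$ with highest weight $(a+b,b)$. Its dimension is $\frac16(a+1)(b+1)(a+b+2)(a+2b+3)$.

\begin{proposition}\label{prop:standard}
Let $\nabla$ be the pullback of the standard BPST instanton. The eigenvalues of $\nabla^*\nabla$ on $\Omega^0(\gE)$ are
\begin{align*}
\sigma=2(a^2+2ab+2b^2+4a+6b)-p(p+2)-16,\qquad p=a+2j-2,
\end{align*}
where $a,b,j$ are nonnegative integers with $2-a\le j\le\min\{2,b\}$. Each triple contributes $(p+1)\dim V_{a,b}$ to $m(\sqrt{\sigma+9}-3)$. The first positive eigenvalue of $\mathscr S^\nabla$ is $14-2\sqrt{17}$, with multiplicity $30$.
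\end{proposition}
\begin{proof}
We use the following facts from \cite[Section 3 and Lemma 4.1]{HW}. The bundle $\gE\otimes\mathbb C$ is the homogeneous bundle over $\operatorname{Sp}(2)/(1\times\operatorname{Sp}(1))$ with fiber $\operatorname{Sym}^2\mathbb C^2$. Under $\operatorname{Sp}(1)\times\operatorname{Sp}(1)$, the space $V_{a,b}$ is the sum of the modules $\operatorname{Sym}^p\mathbb C^2\otimes\operatorname{Sym}^q\mathbb C^2$ with $(p,q)=(j+s,a+j-s)$, $0\le j\le b$, $0\le s\le a$. On the corresponding matrix coefficients, the rough Laplacian acts by $2(a^2+2ab+2b^2+4a+6b)-p(p+2)-2q(q+2)$.

By Frobenius reciprocity, only $q=2$ contributes, and each such summand gives $p+1$ copies of $V_{a,b}$. Substituting $s=a+j-2$ gives the stated list.

For fixed $j$, the value $\sigma$ increases with $a$ and with $b$. Its minima for $j=0,1,2$ are $8$, $11$ and $16$. Hence the smallest $\nu$ with $m(\nu)\ne0$ is $\sqrt{17}-3\in(1,2)$, and $m(\nu)=\dim V_{2,0}=10$. Since $c=4$, the last term in Theorem \ref{thm2} vanishes at $\mu=1$. So the first positive eigenvalue occurs at $\mu=\sqrt{17}-3$.
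\end{proof}

\section{Pullbacks from $\PP$}
\subsection{Connections of index $8$}
We begin with a holomorphic form of the variations used by Simons \cite{BL}.

\begin{lemma}\label{lem:four}
Let $\mathfrak a\subset\gE$ be a parallel subbundle over $\PP$, and suppose that the component $\Phi$ of $F$ in $\mathfrak a$ is not identically zero. Then $\dim H^1(\PP,\mathfrak a_{\mathbb C}(-1))\ge4$.
\end{lemma}
\begin{proof}
The form $\Phi$ satisfies \eqref{eq:HYM} and the Bianchi identity. For a constant $(1,0)$-vector $v$ on $\mathbb C^4$, the contraction $i_v\Phi$ lies in $\Omega^{0,1}(\PP,\mathfrak a_{\mathbb C}(-1))$. It is harmonic, since $\nabla_{\bar l}\Phi_{j\bar k}=\nabla_{\bar k}\Phi_{j\bar l}$ and $\sum_k\nabla_k\Phi_{j\bar k}=\nabla_j\sum_k\Phi_{k\bar k}=0$.

Suppose that $i_v\Phi=0$ for some $v\ne0$. Then $w=v+\bar v$ satisfies $i_w\Phi=0$, and the Bianchi identity gives $\nabla_w\Phi=0$. So $|\Phi|$ is constant on each line in $C$ parallel to $w$. Since $|\Phi|=O(r^{-2})$, we get $\Phi=0$, a contradiction.
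\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In view of Proposition \ref{prop:index}, only the statement on index $8$ remains. Assume that $i(\nabla)=8$. Then $\nabla''$ is not flat, and $N_1+N_2+N_3=4$.

\emph{Step 1: the holonomy algebra is a simple ideal.} The holonomy group of $\nabla''$ is connected, because $\PP$ is simply connected. Its Lie algebra is reductive and defines a parallel subbundle $\mathfrak h\subset\gE$. The center and the simple ideals of $\mathfrak h$ are parallel as well. The central part of $F$ consists of closed primitive $(1,1)$-forms. These are harmonic, and so vanish on $\PP$. By the Ambrose--Singer theorem, $\mathfrak h$ is semisimple and $F$ has a nonzero component in each simple ideal.

By Lemma \ref{lem:four}, each simple ideal contributes at least $4$ to $h^1(-1)\le N_1$. Hence $\mathfrak h$ is simple, $N_2=N_3=0$, and $H^1(\cE(-1))=H^1(\mathcal F(-1))\cong\mathbb C^4$, where $\mathcal F=\mathfrak h_{\mathbb C}$. In particular, $h^1(-2)=0$ and $h^2(-1)=h^1(-3)=0$. Formula \eqref{eq:RR} applies to each of the self-dual summands $\mathcal F$ and $\mathcal F^\perp$ of $\cE$. At $l=-1$ it gives
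\begin{align*}
c_2(\mathcal F)=4,\qquad c_2(\mathcal F^\perp)=0.
\end{align*}
For a primitive $(1,1)$ curvature, the Chern--Weil integral for $c_2$ is a positive multiple of the energy. Thus $\mathfrak h^\perp$ is flat, so $[\mathfrak h,\mathfrak h^\perp]=0$. It follows that $\mathfrak h$ and $\mathfrak h^\perp$ are bundles of ideals.

\emph{Step 2: the rank of $\mathfrak h$ is at most $8$.} Let $\Pi\subset\PP$ be a plane, and consider
\begin{align*}
0\to\mathcal F(l-1)\to\mathcal F(l)\to\mathcal F(l)|_\Pi\to0.
\end{align*}
Since $H^0(\mathcal F(-1))=H^1(\mathcal F(-2))=0$, we have $H^0(\mathcal F(l)|_\Pi)=0$ for $l=-1$, and hence for all $l\le-1$. Thus $H^1(\mathcal F(l-1))$ injects into $H^1(\mathcal F(l))$ for $l\le-1$. So $H^1(\mathcal F(-4))=0$, and $H^2(\mathcal F)=0$ by Serre duality. By Lemma \ref{lem:scalar}, $H^3(\mathcal F)=0$ and all holomorphic sections of $\mathcal F$ are parallel. As $\mathfrak h$ has no center, $H^0(\mathcal F)=0$. Now \eqref{eq:RR} gives
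\begin{align}\label{eq:rank}
\dim H^1(\mathcal F)=8-\operatorname{rank}\mathfrak h.
\end{align}
Therefore the fiber of $\mathfrak h$ is $\mathfrak{su}(N)$ with $N=2$ or $N=3$.

\emph{Step 3: identification of the bundle.} Since $H^3(\PP,\mathbb Z)=0$, the $\operatorname{PU}(N)$-bundle underlying $\mathfrak h$ lifts to a Hermitian vector bundle $\mathcal V$ of rank $N$. Choose a connection with harmonic curvature on $\det\mathcal V$. This gives an irreducible Hermite--Einstein connection on $\mathcal V$ with $\mathcal F=\End_0\mathcal V$. So $\mathcal V$ is stable, and its holomorphic structure determines the connection up to gauge \cite{LT}.

If $N=2$, then $4c_2(\mathcal V)-c_1(\mathcal V)^2=4$. After a twist, $c_1(\mathcal V)=0$ and $c_2(\mathcal V)=1$. Every stable rank $2$ bundle with these Chern classes is the null-correlation bundle of a complex symplectic form on $\mathbb C^4$ \cite[Chapter II, Section 4.3]{OSS}. A unitary transformation brings this form to
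\begin{align*}
t_1^2\,dz_0\wedge dz_1+t_2^2\,dz_2\wedge dz_3,\qquad t_1,t_2>0.
\end{align*}
The case $t_1=t_2=1$ corresponds to the standard instanton \cite{At}. The general case is its pullback by $\operatorname{diag}(t_1,t_2)\in\operatorname{GL}_2(\mathbb H)$, which covers a conformal transformation of $S^4$. This gives (a).

If $N=3$, then $H^1(\End\mathcal V)=0$ by \eqref{eq:rank}, so $\mathcal V$ is rigid. Hence $g^*\mathcal V\cong\mathcal V$ for all $g\in\operatorname{GL}_4(\mathbb C)$ near the identity, and therefore for all $g$. In particular, $\mathcal V$ has the same splitting type on every line. By \cite{EHS}, a rank $3$ bundle on $\PP$ with this property is a sum of line bundles or a twist of $T\PP$ or $T^*\PP$. Stability excludes the first case, and the other two give (b).

\emph{Step 4: the converse.} A flat summand contributes no negative eigenvalues. Case (a) has index $8$ by Theorem \ref{thm1}. In case (b), we have $c=6c_2(T\PP)-2c_1(T\PP)^2=4$. If $l\in\{-2,-3\}$, the Cartesian components of a form in $\mathcal A_l$ have weight $l+1\ne0$. By Lemma \ref{lem:scalar}, $\nabla^*\nabla_{S^7}\ge7$ on such components. Appendix \ref{app} shows that $2\mathfrak R^\nabla\ge-12$. So \eqref{eq:T} gives $\mathscr T\ge7-12+5=0$ on $\mathcal A_l$. Thus $N_2=N_3=0$ and $i(\nabla)=8$.
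\end{proof}

\subsection{Connections of larger index}
A rank $2$ bundle $\mathcal V$ on $\PP$ with $c_1=0$ is stable if and only if $H^0(\mathcal V)=0$. By the Donaldson--Uhlenbeck--Yau theorem, it then carries a Hermitian Yang--Mills $\SU(2)$-connection. This correspondence is a homeomorphism of moduli spaces \cite{LT}. Here $\cE=\End_0\mathcal V$ and $c=4c_2(\mathcal V)$, and the energy is a fixed multiple of $c$. By \eqref{eq:index}, the pullback to $S^7$ satisfies
\begin{align}\label{eq:lower}
i(\nabla)\ge8c_2(\mathcal V)+2h^1(-2).
\end{align}
By Propositions \ref{prop:real} and \ref{prop:complex}, it has the eigenvalue $-4$ whenever $h^1(-2)>0$.

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) We use a monad for a special instanton bundle in the sense of \cite{BT}. Put
\begin{align*}
X=\begin{pmatrix}z_0&z_1&0\\0&z_0&z_1\end{pmatrix},\qquad
Y=\begin{pmatrix}z_2&z_3&0\\0&z_2&z_3\end{pmatrix},\qquad
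D=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\end{align*}
Then
\begin{align*}
XDY^T=\begin{pmatrix}z_0z_2&z_1z_3\\z_1z_3&z_0z_3+z_1z_2\end{pmatrix}=YDX^T.
\end{align*}
Hence we have a complex
\begin{align}\label{eq:monad}
\cO(-1)^2\xrightarrow{\ A\ }\cO^6\xrightarrow{\ B\ }\cO(1)^2,\qquad
A=\begin{pmatrix}DY^T\\-DX^T\end{pmatrix},\quad B=\begin{pmatrix}X&Y\end{pmatrix}.
\end{align}
Both maps have rank $2$ at every point. So $\mathcal V=\ker B/\operatorname{im}A$ is a rank $2$ bundle with $c_1=0$ and $c_2=2$. The map $B$ is injective on constant sections, so $H^0(\mathcal V)=0$ and $\mathcal V$ is stable.

We claim that $h^1(-2)>0$. Grade the polynomial ring by $\mathbb Z/3$, giving $z_0,z_1,z_2,z_3$ the degrees $0,1,0,1$. Give the summands of the three terms of \eqref{eq:monad} the degrees
\begin{align*}
(0,2),\qquad(0,1,2,0,1,2),\qquad(0,1).
\end{align*}
Then $A$ and $B$ preserve degrees, so the cohomology of $\mathcal V\otimes\mathcal V(-2)$ is graded. We compute its Euler characteristic, counting a class of degree $j$ with the factor $\zeta^j$, where $\zeta=e^{2\pi i/3}$.

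The tensor square of \eqref{eq:monad}, twisted by $\cO(-2)$, is a five-term complex whose only cohomology sheaf is $\mathcal V\otimes\mathcal V(-2)$, in the middle. Its terms are sums of copies of $\cO(-4),\cO(-3),\dots,\cO$, in this order. Only the two end terms have nonzero sheaf cohomology. The group $H^3(\cO(-4))$ is spanned by $(z_0z_1z_2z_3)^{-1}$, of degree $-2$. The weighted Euler characteristic is therefore
\begin{align*}
(1+\zeta)^2-\zeta^{-2}(1+\zeta^2)^2=\zeta-1\ne0.
\end{align*}
Since $\mathcal V\otimes\mathcal V=\cO\oplus\cE$ and $\cO(-2)$ has no cohomology, some $h^q(-2)$ is nonzero. But $h^0(-2)=h^3(-2)=0$ and $h^1(-2)=h^2(-2)$. This proves the claim.

By \eqref{eq:lower}, the corresponding $G_2$-instanton has index at least $18$, and it has the eigenvalue $-4$. The moduli space of stable rank $2$ bundles on $\PP$ with $c_1=0$ and $c_2=2$ is irreducible \cite[Section 9]{Ha}, and hence path connected. It contains the twistor bundles of all instantons of charge $2$. This gives the required path.

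(ii) Let $\mathcal N$ be the twistor bundle of the standard instanton. Define $f:\PP\to\PP$ by $f[z]=[z_0^k:z_1^k:z_2^k:z_3^k]$, and put $\mathcal V=f^*\mathcal N$. Then $c_1(\mathcal V)=0$ and $c_2(\mathcal V)=k^2$. Sorting monomials by their exponents modulo $k$, we find
\begin{align*}
f_*\cO(l)=\bigoplus_a\cO\Big(\frac{l-|a|}k\Big),
\end{align*}
where $a$ runs over the elements of $\{0,\dots,k-1\}^4$ with $|a|=\sum_ja_j\equiv l\pmod k$. For $l=0$, all summands have nonpositive degree. By the projection formula, $H^0(\mathcal V)=0$, so $\mathcal V$ is stable. For $l=-2$, the summand $\cO(-1)$ occurs once for each $a$ with $|a|=k-2$, that is, $\binom{k+1}3$ times. Since $f$ is finite, the projection formula and Remark \ref{rem:negative} give
\begin{align*}
h^1(-2)\ge\binom{k+1}3\dim H^1\big((\End_0\mathcal N)(-1)\big)=4\binom{k+1}3.
\end{align*}
The result now follows from \eqref{eq:lower}.
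\end{proof}

\appendix
\section{Fiberwise calculation for the tangent bundle}\label{app}
We prove that $2\mathfrak R^\nabla\ge-12$ along $S^7$ when $\cE=\End_0T\PP$ carries the Fubini--Study connection. By $\operatorname{U}(4)$-invariance, it suffices to work at $z=(1,0,0,0)$. Up to a twist, $T\PP$ is the bundle $z^\perp\subset\mathbb C^4$ with the projected connection. At the chosen point, its curvature is
\begin{align*}
\sum_{j,k=1}^3E_{jk}\,dz_j\wedge d\bar z_k,
\end{align*}
where $E_{jk}$ are the matrix units. By \eqref{eq:R}, the operator $2\mathfrak R^\nabla$ annihilates the $d\bar z_0$-component of a $(0,1)$-form. On the other components $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\mathfrak{sl}_3(\mathbb C)^3$, it acts as $4\Theta$, where
\begin{align*}
(\Theta\alpha)_k=\sum_{j=1}^3[E_{jk},\alpha_j].
\end{align*}
For $p=1,2,3$, define $\alpha^{(p)}$ by $\alpha^{(p)}_k=E_{pk}-\frac13\delta_{pk}\operatorname{Id}$. Then
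\begin{align*}
(\Theta\alpha^{(p)})_k=\sum_j(\delta_{kp}E_{jj}-E_{pk})=-3\alpha^{(p)}_k.
\end{align*}
If $\alpha$ is orthogonal to these three vectors, then $\sum_j(\alpha_j)_{pj}=0$ for each $p$. This means that $\sum_j\alpha_jE_{jk}=0$, and hence $((\Theta\alpha)_k)_{pq}=(\alpha_p)_{kq}$. So $\Theta$ only permutes the entries of $\alpha$, and $|\Theta\alpha|=|\alpha|$. Since $\Theta$ is self-adjoint, we conclude that $\Theta\ge-3$, as required.

\end{document}
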